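\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{A Keller--Osserman Theory\\for the Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu=\frac12u''+\sigma(u)\xi$ on the line, with space-time white noise and no drift. For regularly varying $\sigma$ of growth at most $z^{3/2}$, we prove that the noise alone brings the solution down from infinity if and only if $\int^\infty z^3\sigma(z)^{-4}\,\d z<\infty$. When $\sigma(z)=z^\gamma$ and $1<\gamma\le3/2$, the equation is well posed for every continuous nonnegative initial function, with no growth condition on the data or on the solution. All solutions lie below one self-similar solution $U$, which starts from $+\infty$ and has tail exponent $4\gamma-3$. Finally, $U$ is universal: it describes the large-time behavior of equations with Lipschitz coefficients that behave like $z^\gamma$ near the origin, precisely when the initial function decays more slowly than $|x|^{-1/(2\gamma-2)}$.
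\end{abstract}

\section{Introduction}

A stochastic heat equation with nearly linear multiplicative noise keeps a detailed memory of its initial state \cite{CJK}. Chen, Khoshnevisan and Kim \cite{CKK} measured that memory: whether the solution is bounded in space depends on how $|\log u_0(x)|$ compares with $(\log|x|)^{2/3}$. Here we determine which noise coefficients make the solution forget how large it was initially, and we describe the random field that remains when it has done so.

Let $\xi$ be a space-time white noise with respect to a filtration $\{\F_t\}$, and consider
\begin{equation}\label{SHE}
 \partial_tu_t(x)=\tfrac12u_t''(x)+\sigma(u_t(x))\,\xi(t,x)\qquad[t>0,\ x\in\R].
\end{equation}
We write $\la f,\psi\ra:=\int f\psi\,\d x$ and $\rho(x):=1/\cosh x$. A \emph{solution} is a nonnegative, continuous, adapted random field such that, for all $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{weak}
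 \la u_t,\psi\ra=\la u_0,\psi\ra+\frac12\int_0^t\la u_s,\psi''\ra\,\d s+N_t(\psi),
 \qquad N_t(\psi):=\int_{(0,t)\times\R}\psi\,\sigma(u)\,\d\xi .
\end{equation}
A nonnegative field $u$ is \emph{tempered} if $\int_0^T\la u_t,\rho\ra\,\d t<\infty$ a.s.\ for all $T$. A \emph{solution on $(0,\infty)\times\R$} is a field that is a solution from time $s$ on, for every $s>0$. It \emph{starts from $+\infty$} if $u_s\to\infty$ locally uniformly as $s\downarrow0$, a.s.

The theory of \cite{CKK} has two hypotheses: $\sigma$ is Lipschitz, and $\inf_z|\sigma(z)/z|>0$. Much less is known when either is dropped.

Suppose first that $\sigma(z)=z^\gamma$ with $\gamma>1$. On a bounded domain, Mueller \cite{Mu91,Mu00} proved global existence for $\gamma<3/2$ and explosion for $\gamma>3/2$, and Salins \cite{Sa} proved global existence for $\gamma=3/2$. On the line, solutions are typically unbounded in $x$ unless $u_0$ decays, and this defeats the usual stopping arguments. Krylov \cite{Kr} reaches $\gamma<3/2$ for integrable data. The papers \cite{CH,CFHS} allow a drift and data in $L^p\cap L^\infty$, and stop near $\sigma(z)=z(\log z)^{1/4}$. For data that are merely bounded, \cite{FKN} treats coefficients of linear growth.

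As for large times, the condition $\inf_z|\sigma(z)/z|>0$ is known to make the solution dissipate \cite{CCKK,KKM1}. On the torus the solution is then asymptotic to the parabolic Anderson model, under a smoothness condition at the origin \cite{KKM2}. We know of no large-time limit theorem for \eqref{SHE} when $\sigma(z)\sim z^\gamma$ at the origin with $\gamma>1$.

Our assumptions are the following, for some constant $A$.
\begin{enumerate}
\item[(a)] $\sigma:[0,\infty)\to\R$ is locally Lipschitz, and $|\sigma(z)|\le A(z+z^{3/2})$.
\item[(b)] $A^{-1}zg(z)\le|\sigma(z)|\le Azg(z)$ for $z\ge1$, where $g$ is nondecreasing and regularly varying, and $g(1)=1$.
\end{enumerate}
The index of $g$ is at most $1/2$. By Potter's bounds we may therefore enlarge $A$ so that
\begin{equation}\label{potter}
 g(z')\le A\,(z'/z)\,g(z)\qquad[1\le z\le z'].
\end{equation}
We show in \S2 that, under (a) alone, every bounded continuous $u_0\ge0$ has a unique tempered solution, and that it increases with $u_0$. Let $u^a$ denote the solution with $u_0\equiv a$, and define
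\[
 \bm K:=\int_1^\infty\frac{z^3}{\sigma(z)^4}\,\d z .
\]

\begin{theorem}\label{th:test}
Under {\rm(a)} and {\rm(b)}:
\begin{enumerate}
\item If $\bm K=\infty$, then $\E u^a_t(x)=a$ for all $a,t,x$. Moreover, for all $T$ and $x$, we have $\inf_{t\le T}u^a_t(x)\to\infty$ a.s.\ as $a\to\infty$.
\item If $\bm K<\infty$, then $\E u^a_t(x)=o(a)$ as $a\to\infty$, for every $t>0$. Moreover, $u^a$ increases a.s., locally uniformly, to a solution $U$ on $(0,\infty)\times\R$ that starts from $+\infty$.
\end{enumerate}
\end{theorem}

For $\sigma(z)=z[\log(\e+z)]^\beta$ the transition is at $\beta=1/4$, which is where the results of \cite{CH,CFHS} stop. By contrast, the diffusion $\d X=\sigma(X)\,\d B$ conserves its mean up to $\beta=1/2$ \cite{DS}.

In the next two theorems,
\[
 1<\gamma\le\tfrac32,\qquad \alpha:=\frac1{4\gamma-4},
\]
and $U$ is the field of Theorem \ref{th:test} for the coefficient $z^\gamma$.

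\begin{theorem}\label{th:power}
Let $\sigma(z)=z^\gamma$.
\begin{enumerate}
\item For every continuous $u_0:\R\to[0,\infty)$, equation \eqref{SHE} has a solution, and it is pathwise unique among all solutions.
\item Every solution on $(0,\infty)\times\R$ is at most $U$, and $U$ is the only one that starts from $+\infty$. The field $U$ is stationary in $x$, and $\{T^\alpha U_{Tt}(\sqrt T\,x)\}$ has the law of $U$ for every $T>0$.
\item $U_1(0)>0$ a.s., $\E U_t(x)=c_\gamma t^{-\alpha}$ with $0<c_\gamma<\infty$, and
\[
 C^{-1}h^{-(4\gamma-3)}\le\P\{U_1(0)>h\}\le Ch^{-(4\gamma-3)}\qquad[h\ge1].
\]
\end{enumerate}
\end{theorem}

Our last theorem concerns the classical Lipschitz equation.

\begin{theorem}\label{th:univ}
Let $\sigma$ be Lipschitz and positive on $(0,\infty)$, with
\[
 \lim_{z\downarrow0}\frac{\sigma(z)}{z^\gamma}=1\qquad\text{and}\qquad\liminf_{z\to\infty}\frac{\sigma(z)}z>0 .
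\]
Let $u_0\ge0$ be bounded and continuous, and suppose that $\bm\Lambda:=\lim_{|x|\to\infty}|x|^{2\alpha}u_0(x)$ exists in $[0,\infty]$. Let the tempered solution $u$ and the field $U$ be driven by the same noise.
\begin{enumerate}
\item If $\bm\Lambda=\infty$, then for every compact $\mathcal K\subset(0,\infty)\times\R$,
\[
 \sup_{(t,x)\in\mathcal K}T^\alpha\left|u_{Tt}(\sqrt T\,x)-U_{Tt}(\sqrt T\,x)\right|\to0\quad\text{in probability as }T\to\infty .
\]
In particular $\{T^\alpha u_{Tt}(\sqrt T\,x)\}$ converges in law to $U$.
\item If $\bm\Lambda<\infty$, then $\{T^\alpha u_{Tt}(\sqrt T\,x)\}$ does not converge in law to $U$.
\end{enumerate}
\end{theorem}

For example, if $u_0\equiv1$ then $\E u_t(0)=1$ for all $t$, and yet $u_t(0)/U_t(0)\to1$ in probability. The typical size of the solution is thus $t^{-\alpha}$, and its limit law depends on $(\sigma,u_0)$ only through $\gamma$. We do not identify the limit when $\bm\Lambda<\infty$, and we do not treat $\gamma>3/2$.

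The following heuristic, which is not used in the proofs, explains the exponents. Near height $z$ the equation resembles a parabolic Anderson model with noise level $\sigma(z)/z$. The logarithm of that model falls at the rate $(\sigma(z)/z)^4/24$ \cite{ACQ}. The noise should therefore act like an absorption term $-c\,\sigma(u)^4/u^3$, which is $-cu^{4\gamma-3}$ for a power. For deterministic equations with absorption, universal bounds go back to Keller and Osserman \cite{Ke,Os}, well-posedness without growth conditions to Brezis \cite{Br}, and self-similar asymptotics to \cite{GV,KP}. In SPDEs such as that of \cite{MW}, it is likewise the drift that brings the solution down from infinity.

Several of our tools have antecedents. Lemmas \ref{lem:Z} and \ref{lem:local} localize Salins's use of the quadratic variation of the mass \cite{Sa}. We subtract a stochastic convolution as in \cite{DPD}. Other Tanaka-type arguments for white noise appear in \cite{DMP,MP}; see \cite{LXY} for recent progress on pathwise uniqueness. Concave functions of the mass are used in \cite{CCKK}. The chain of bumps in \S4.1 is adapted from \cite{Mu2}, and the test functions in \S5 are those of \cite{Br}.

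We use the following classical fact \cite{Wa,Sh,Mu2}. If $\sigma$ is Lipschitz, $\sigma(0)=0$, and $u_0\ge0$ is bounded and continuous, then \eqref{SHE} has a nonnegative continuous mild solution. It satisfies \eqref{weak}, and $\E u_t=p_t*u_0$, where $p_t(x):=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$. The letters $c$ and $C$ denote positive constants that can change from line to line.

\section{Comparison and Compactness via Local Analysis}

Since the solutions are unbounded in space, all estimates in this section are local. Only assumption (a) is used. The results can be applied from any finite stopping time on, by shifting the filtration.

\begin{theorem}\label{th:wp}
\begin{enumerate}
\item Let $u,\tilde u$ be solutions up to a stopping time $\tau\le\infty$, and put $w:=u-\tilde u$. If $w^+$ is tempered, then
\begin{equation}\label{contr}
 \E\left(\la w^+_{t\wedge\tau},\rho\ra\mid\F_s\right)\le\e^{(t-s)/2}\la w^+_{s\wedge\tau},\rho\ra\qquad[0\le s\le t].
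\end{equation}
\item Let $u^n$ be solutions for coefficients $\sigma_n$ that satisfy {\rm(a)} with the same $A$ and converge locally uniformly to $\sigma$. Suppose that, for all $R$ and $T$, the variables
\begin{equation}\label{tight}
 \int_{-R}^Ru^n_0\,\d x+\int_0^T\!\!\int_{-R}^Ru_t^n\,\d x\,\d t
\end{equation}
are tight. Then $\{u^n\}$ is tight in $C((0,\infty)\times\R)$. It is tight in $C([0,\infty)\times\R)$ if the $u_0^n$ are nonrandom and converge locally uniformly. Every limit in law of $(u^n,\xi)$ solves \eqref{SHE}.
\item Every bounded continuous $u_0\ge0$ has a unique tempered solution. It is adapted to the noise and increases with $u_0$. For $\sigma_n$ as in Part 2, the tempered solutions started from $u_0$ converge to it in probability.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. For $r>0$, an \emph{$r$-cell} is a set $Q=[t_Q,t_Q+r^2)\times[x_Q,x_Q+r)$ with $t_Q\in r^2\mathbb Z_+$ and $x_Q\in r\mathbb Z$. For a bounded predictable field $G$, let
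\begin{equation}\label{Z}
 Z_t(x):=\int_{(0,t)\times\R}\e^{-(t-s)/r^2}p_{t-s}(x-y)\,G_s(y)\,\xi(\d s\,\d y).
\end{equation}
Then $Z$ is continuous, and $\partial_tZ=\frac12Z''-r^{-2}Z+G\xi$ in the weak sense.

\begin{lemma}\label{lem:Z}
There is a universal constant $C$ such that, for every $r$-cell $Q$,
\[
 \E\sup_Q|Z|^{16}\le Cr^5\,\E\iint\e^{-|s-t_Q|/r^2-|y-x_Q|/r}\,|G_s(y)|^{16}\,\d y\,\d s .
\]
In particular, $\sum_Q\E\sup_Q|Z|^{16}\le Cr^5\,\E\iint|G|^{16}$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $\omega$ be the exponential weight in the statement, and let $k_z$ be the kernel in \eqref{Z} for $z=(t,x)$. The Burkholder and H\"older inequalities give
\[
 \E|Z(z)-Z(z')|^{16}\le C\,\|\omega^{-1/16}(k_z-k_{z'})\|_{L^{16/7}}^{16}\ \E\iint\omega|G|^{16}.
\]
The kernel decays faster than $\omega^{-1/16}$ grows, and its singularity has degree $-1$ in the parabolic metric, whose dimension is $3$. So if $z,z'\in Q$ are at parabolic distance $\delta$, the norm is at most $C\delta^{3\cdot7/16-1}=C\delta^{5/16}$. The same argument bounds $\E|Z(z)|^{16}$. Since $5>3$, Kolmogorov's criterion finishes the proof.
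\end{proof}

The second lemma is a pathwise chain rule. Fix a smooth convex function $\Psi_1$ that vanishes on $(-\infty,2]$ and has slope one on $[3,\infty)$. Given $h>0$, put $\Psi(y):=h\Psi_1(y/h)$ and $\Gamma(y):=\int_0^y\sqrt{\Psi''}$. Thus $\Gamma(3h)-\Gamma(2h)=c\sqrt h$.

\begin{lemma}\label{lem:Kato}
Let $I$ be an open interval and $\tau$ a bounded stopping time. Let $G_1,G_2$ be predictable fields with locally bounded paths. Suppose that a continuous field $y$ satisfies
\[
 \partial_ty=\tfrac12y''+F+(G_1+G_2)\xi
\]
weakly on $[0,\tau]\times I$, where $F$ is locally bounded. Neither $y$ nor $F$ need be adapted. Consider the event that $G_1=0$ on $\{y<4h\}$ and $G_2=0$ on $\{y>h\}$. Almost surely on this event, for all $s\le t\le\tau$ and all nonnegative $\psi\in C_c^\infty(I)$,
\begin{align*}
 &\la\Psi(y_t),\psi\ra+\frac12\int_s^t\la|\partial_x\Gamma(y)|^2,\psi\ra\\
 &\qquad\le\la\Psi(y_s),\psi\ra+\int_s^t\left[\tfrac12\la\Psi(y),\psi''\ra+\la\Psi'(y)F,\psi\ra\right]+\int_{(s,t)\times I}\psi\,G_1\,\d\xi .
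\end{align*}
\end{lemma}

\begin{proof}
Fix $x_0\in I$, and let $W_i(t,x)$ be a continuous version of $\int_{(0,t)\times(x_0,x)}G_i\,\d\xi$. It defines $\int\varphi G_i\,\d\xi=-\la W_i(t,\cdot),\varphi'\ra$ simultaneously for all test functions $\varphi$. By the local property of stochastic integrals, a.s.\ the increments of $W_i$ vanish over every rational rectangle on which $G_i=0$. By continuity they vanish over all rectangles inside any open set on which $G_i=0$.

Mollify in $x$ at scale $\varepsilon$, and denote the mollified terms by $y^\varepsilon$, $F^\varepsilon$ and $N_i^\varepsilon$. Take $\varepsilon$ so small that $y$ oscillates by less than $h/8$ over spatial distances $2\varepsilon$ near $[0,\tau]\times\operatorname{supp}\psi$. Fix $x\in\operatorname{supp}\psi$. Every time has a neighborhood on which one of the following holds:
\begin{itemize}
\item $y^\varepsilon>3h$, so that $\Psi$ is affine with slope one and $N_2^\varepsilon$ is constant;
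\item $3h/2<y^\varepsilon<7h/2$, so that $N_1^\varepsilon$ and $N_2^\varepsilon$ are both constant;
\item $y^\varepsilon<2h$, so that $\Psi$ vanishes and $N_1^\varepsilon$ is constant.
\end{itemize}
In each case ordinary calculus gives
\[
 \d\Psi(y^\varepsilon)=\Psi'(y^\varepsilon)\left[\tfrac12(y^\varepsilon)''+F^\varepsilon\right]\d t+\d N_1^\varepsilon .
\]
Now use $\Psi'(y^\varepsilon)(y^\varepsilon)''=\partial_x^2\Psi(y^\varepsilon)-|\partial_x\Gamma(y^\varepsilon)|^2$, integrate against $\psi$, and let $\varepsilon\to0$. The gradient term is lower semicontinuous, and all other terms converge.
\end{proof}

The third lemma turns a local bound on the mass into a local bound on the height.

\begin{lemma}\label{lem:local}
Let $u$ be a solution, and let $M,R,T\ge1$. Let $\tau$ be the minimum of $T$ and the first time at which $\int_{-R}^Ru_t\ge M$ or $\int_0^t\int_{-R}^R\sigma(u)^2\ge M$. Put $d(t,x):=\min(\sqrt t,R-|x|,1)$. Then
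\[
 \P\left\{\sup_{t\le\tau,\,|x|\le R}d(t,x)u_t(x)\ge H\right\}\le\frac{C(A,M)}{\log H}\qquad[H\ge2].
\]
If $u_0\le M$ on $[-R,R]$, the same holds with $\sqrt t$ omitted from $d$.
\end{lemma}

\begin{proof}
Let $L$ be a large universal constant. For $h\in\{1,2,4,\dots\}$, let $Z^h$ be given by \eqref{Z} with
\[
 r:=LM/h,\qquad G:=\sigma(u)\1\{u\le4h,\ |x|\le R,\ t\le\tau\}.
\]
Call an $r$-cell \emph{bad} if $|Z^h|>h/8$ somewhere on it. We have $|\sigma(u)|^{14}\le C(1+u)^{21}$. By Lemma \ref{lem:Z}, the expected number of bad cells, over all $h$, is at most
\[
 C(LM)^5\,\E\int_0^\tau\!\!\int_{-R}^R\sigma(u)^2\sum_{h\ge u/4}\left(\frac{1+u}h\right)^{21}\le C(A,M).
\]

Suppose that the supremum in the statement is at least $H$. Let $N$ be a power of two in $[100LM,H]$. Let $t$ be the first time at which $\max_xd\cdot u=N$, and let $x$ be a maximizer. Put $d_0:=d(t,x)$, and choose $h$ so that $h\le u_t(x)<2h$. Then $r\le d_0/50$. On the cylinder $\mathcal C:=[(t-r^2)^+,t]\times[x-r,x+r]$ we have $d\ge d_0/2$, and hence $u\le4h$. Therefore $y:=u-Z^h$ solves $\partial_ty=\frac12y''+r^{-2}Z^h$ in $\mathcal C$.

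Assume that no bad cell meets $\mathcal C$. Then
\[
 q_s:=\left(y_s-\frac h8-\frac{h(s-t+r^2)}{8r^2}\right)^+
\]
is subcaloric in $\mathcal C$, with $q\le u$ and $q_t(x)\ge5h/8$. The case $t<r^2$ occurs only in the second form of the lemma. In that case $q_0=0$, and we extend $q$ by zero to negative times. The mean value inequality for subcaloric functions gives
\[
 5h/8\le Cr^{-3}\iint_{\mathcal C}u\le CM/r=Ch/L .
\]
This is false once $L$ is large.

Thus each $N$ produces a bad cell $Q$ that meets $\mathcal C$. Since $d$ is $1$-Lipschitz in the parabolic metric, $N/4\le h\,d(t_Q,x_Q)\le4N$. So a given bad cell is produced by at most five values of $N$, and there are at least $c\log H-C(M)$ bad cells. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
\emph{Part 1.} Put $G:=\sigma(u)-\sigma(\tilde u)$. We first show that, for nonnegative $\psi\in C_c^\infty(\R)$, the process
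\begin{equation}\label{kato}
 \la w_t^+,\psi\ra-\frac12\int_0^t\la w_s^+,\psi''\ra\,\d s-\int_{(0,t)\times\R}\psi\,G\1_{\{w>0\}}\,\d\xi
\end{equation}
is nonincreasing up to time $\tau$. This step does not use temperedness.

Let $I$ be a bounded open interval that contains the support of $\psi$. By stopping, we may assume that $\tau$ is bounded and that $|G|\le C|w|$ on $[0,\tau]\times I$. Let $Z$ be given by \eqref{Z} with $r:=h^{1/4}$ and integrand $G\1\{|w|\le5h,\,x\in I,\,t\le\tau\}$. By Lemma \ref{lem:Z}, $\P\{\sup|Z|>h\}\le Cr^5$. On the complementary event, Lemma \ref{lem:Kato} applies with
\[
 y:=w-Z,\qquad G_1:=G\1_{\{w>5h\}},\qquad G_2:=G\1_{\{w<-5h\}},\qquad F:=r^{-2}Z .
\]
Here $|F|\le h^{1/2}$ and $|\Psi(y)-w^+|\le4h$. Letting $h\to0$ proves the claim.

For \eqref{contr} we may take $s=0$ and assume that $\la w_0^+,\rho\ra$ is bounded. Stop also when $\int_0^t\la w^+,\rho\ra$ reaches $n$, and call the resulting time $\tau_n$. Apply \eqref{kato} with smooth cutoffs $\psi\uparrow\rho$ such that $|\psi''|\le C\rho$ and $\psi''\to\rho''$ pointwise. Before $\tau_n$ the stochastic integral is bounded below, so its mean is at most zero. Since $\rho''\le\rho$, the bounded function $f(t):=\E\la w^+_{t\wedge\tau_n},\rho\ra$ satisfies $f(t)\le f(0)+\frac12\int_0^tf$. Gronwall's and Fatou's lemmas give \eqref{contr}.

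\emph{Part 2.} Let $\psi\ge0$. By \eqref{weak} and \eqref{tight}, the infimum of $N(\psi)$ on $[0,T]$ is tight. Since $N(\psi)$ is a time-changed Brownian motion, its supremum and quadratic variation are then tight as well. So in Lemma \ref{lem:local} we have $\tau=T$ with probability close to one, uniformly in $n$, when $M$ is large. It follows that $u^n$ is bounded in probability on compact subsets of the relevant domain.

On a compact rectangle, stop $u^n$ when it reaches a large level, and subtract the stochastic convolution of $\sigma_n(u^n)$ restricted to the rectangle. The convolution has a bounded integrand, so it is tight in a H\"older space. The remainder is a bounded caloric function. It is therefore equicontinuous in the interior, and up to $t=0$ if the initial functions converge locally uniformly. This proves tightness. Under locally uniform convergence all terms of \eqref{weak} converge, by the usual martingale argument \cite{Sh}.

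\emph{Part 3.} Uniqueness and monotonicity follow from Part 1. For existence, apply Part 2 to the Lipschitz coefficients $\sigma(\cdot\wedge n)$. Condition \eqref{tight} follows from \eqref{contr} with $\tilde u=0$, and every limit is tempered by Fatou's lemma. By pathwise uniqueness, every joint limit of two subsequences is concentrated on the diagonal. Hence the approximations converge in probability \cite{GK}, and the limit is adapted to the noise. The same argument applies to general $\sigma_n$.
\end{proof}

\section{Tail Probabilities via the Flux of Mass}

In this section (a), (b) and \eqref{potter} are in force, and unlabeled constants depend only on $A$. Define
\[
 h_j:=2^j,\qquad r_j:=g(h_j)^{-2}\qquad[j\ge0].
\]
A peak of height $h_j$ should be thought of as having width $r_j$ and lifetime $r_j^2$. Note that $\bm K<\infty$ if and only if $\sum_jr_j^2<\infty$, and that
\begin{equation}\label{sigbd}
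 |\sigma(z)|\le Cg(h)z\qquad[h\ge1,\ 0\le z\le5h].
\end{equation}

Call a tempered solution \emph{homogeneous} if the law of $(u,\xi)$ is invariant under spatial shifts and $m(t):=\E u_t(0)$ is finite at $t=0$. By uniqueness, each $u^a$ is homogeneous. For a homogeneous solution, \eqref{contr} shows that $m$ is locally bounded, and \eqref{weak} gives
\begin{equation}\label{mean}
 \E N_t(\psi)=[m(t)-m(0)]\int\psi .
\end{equation}
For $\psi\ge0$ the local martingale $N(\psi)$ has an integrable lower bound on $[0,T]$, so it is a supermartingale. Hence $m$ is nonincreasing. Inside expectations we omit the spatial argument $0$. Put
\[
 e_j(T):=\int_0^T\E\left[1\wedge(u_t/h_j)^{16}\right]\d t .
\]

\begin{theorem}\label{th:tails}
Let $u$ be a homogeneous solution.
\begin{enumerate}
\item Suppose that $u_0\equiv a$, $1\le k\le n$, and $a\le h_n$. Then $\E\la u_t,\rho\ra^{1/2}\le C(A,k)$ for all $t\ge C\sum_{j=k}^nr_j^2$.
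\item For all $j\ge0$ and $T>0$,
\[
 m(0)-m(T)\le\E(u_0-h_j)^++Ch_jr_j^{-2}e_j(T).
\]
\item For all $j\ge0$,
\[
 \int_0^1\P\{u_t>h_j\}\,\d t\le C\,m(0)\,\frac{r_j^2}{h_j}.
\]
\end{enumerate}
\end{theorem}

The last two parts say that the rate at which mass is lost is comparable to the mass near height $h_j$ divided by the lifetime $r_j^2$. The proof uses two lemmas. The first concerns spatial averages at the scale $r_j$.

Let $\phi(x):=c\cos^4(\pi x/2)\1_{[-1,1]}(x)$, normalized so that $\int\phi=1$, and let $\phi_r(x):=r^{-1}\phi(x/r)$. Then
\[
 \phi\in C^3,\qquad|\phi'|\le C\phi^{3/4},\qquad\phi''\ge-C\phi .
\]
Let $\Phi_j$ be the concave function with $\Phi_j(0)=0$ and $\Phi_j'(v)=1\wedge(h_j/v)^{1/2}$.

\begin{lemma}\label{lem:avg}
There is a constant $L\ge2$ with the following properties. Let $j\ge1$, $v_t:=\phi_{Lr_j}*u_t$, and $\mathcal A_j(t):=\E\Phi_j(v_t)$. Then $\mathcal A_j$ is nonincreasing, and
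\begin{equation}\label{decay}
 \mathcal A_j(t)+cr_j^{-2}\int_s^t(\mathcal A_j-h_j)\le\mathcal A_j(s)\qquad[s\le t].
\end{equation}
Moreover, if $0<\eta<1/2$ and $\eta h_j\ge2$, then
\begin{equation}\label{avgtail}
 \int_0^1\P\{v_t>2\eta h_j\}\,\d t\le C(A,\eta)\,m(0)\,r_j^2/h_j .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_j$, $\Phi=\Phi_j$ and $r=Lr_j$. For fixed $x$, the semimartingale $v_t(x)$ has drift $\frac12v''$, and its quadratic variation has density $q:=\phi_r^2*\sigma(u)^2$. If $v\ge2b\ge2$, then $v/2\le\phi_r*(u\1_{\{u>b\}})$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{q}
 q\ge c\,g(b)^2v^2/r\qquad\text{on }\{v\ge2b\}\qquad[b\ge1].
\end{equation}
Define $\mathcal D(t):=\E[h^{1/2}v_t^{-3/2}q_t;\,v_t>h]$. Taking $b=h/2$ in \eqref{q} yields
\begin{equation}\label{D}
 \mathcal D\ge cLr^{-2}\,\E[(hv)^{1/2};\,v>h],
\end{equation}
with $c$ independent of $L$.

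Apply It\^o's formula to $\Phi(v_t)$; this is legitimate because $\Phi'$ is Lipschitz. The local martingale part has an integrable lower bound. Also, stationarity in $x$ gives $\E[\Phi'(v)v'']=\E[|\Phi''(v)|(v')^2]$. Hence
\begin{equation}\label{ito}
 \mathcal A_j(t)+\frac14\int_s^t\mathcal D\le\mathcal A_j(s)+\frac14\int_s^t\E\left[h^{1/2}v^{-3/2}(v')^2;\,v>h\right].
\end{equation}
Let $\tilde v(x):=r^{-1}\int_{x-r}^{x+r}u$. By H\"older's inequality, $(v')^2\le Cr^{-2}v^{3/2}\tilde v^{1/2}$. We claim that
\[
 \E[\tilde v^{1/2};\,v>h]\le C\,\E[v^{1/2};\,v>h].
\]
Indeed, one of the four quarters of $[-r,r]$ carries at least a quarter of its mass, and $v\ge c_0\tilde v(0)$ on that quarter. If $c_0\tilde v(0)>h$, then $\tilde v(0)^{1/2}\le Cr^{-1}\int_{-r}^rv^{1/2}\1_{\{v>h\}}$. If instead $c_0\tilde v(0)\le h<v(0)$, then $\tilde v(0)\le v(0)/c_0$. Taking expectations proves the claim.

By \eqref{D}, the last expectation in \eqref{ito} is at most $C\mathcal D/L$. Fix $L$ so large that $C/L\le1/2$. Then
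\begin{equation}\label{diss}
 \mathcal A_j(t)+\frac18\int_s^t\mathcal D\le\mathcal A_j(s).
\end{equation}
Since $\Phi(v)\le h+2(hv)^{1/2}\1_{\{v>h\}}$, this and \eqref{D} imply \eqref{decay}. They also imply \eqref{avgtail} with $2\eta$ replaced by $1$.

To reach lower levels, define $\Theta$ by $\Theta(0)=0$ and
\[
 \Theta'(v):=\left(\frac{(v-\eta h)^+}{h-\eta h}\right)^n\quad[v\le h],\qquad\Theta'(v):=\Phi'(v)\quad[v\ge h].
\]
Then $0\le\Theta\le\Phi$. We have $v''\ge-Cv/r^2$ everywhere. On $\{\eta h<v<h\}$ we also have $\Theta''\ge n\Theta'/v$ and, by \eqref{q} and \eqref{potter}, $q\ge c(\eta)v^2/r^2$. Choose $n=n(\eta)$ large. On $\{v<h\}$, the drift $\frac12\Theta'v''+\frac12\Theta''q$ of $\Theta(v_t)$ is then at least $\Theta'(v)v/r^2$. By \eqref{D}, the negative part of the drift on $\{v>h\}$ has mean at most $C\mathcal D$.

The variables $\Theta(v_\tau)$, indexed by stopping times $\tau\le1$, are uniformly integrable. This is because $\Theta(v)\le2(hv)^{1/2}$ and $\E v_\tau\le m(0)+\int_0^1\E|v''|<\infty$. Localizing It\^o's formula therefore gives
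\[
 c(\eta)\,hr^{-2}\int_0^1\P\{2\eta h<v_t\le h\}\,\d t\le\E\Theta(v_1)+C\int_0^1\mathcal D\le Cm(0).
\]
This proves \eqref{avgtail}.
\end{proof}

The second lemma applies the chain rule of \S2 to $u$ itself. Fix $j\ge0$, $T>0$ and $\delta\in(0,1]$, and put
\[
 h:=h_j,\qquad r:=\delta^3r_j .
\]
Let $Z$ be given by \eqref{Z} with $G:=\sigma(u)\1\{u\le5h,\ t\le T\}$. For an $r$-cell $Q$, let $M_Q:=\sup_Q|Z|$ if this exceeds $\delta h$, and let $M_Q:=0$ otherwise. Let $Q^*$ be the union of $Q$ and its neighbors. Choose smooth functions $\chi_Q$, all translates of one function, such that $\1_Q\le\chi_Q\le\1_{Q^*}$ on $\{t\ge0\}$ and $|\partial_t\chi_Q|+|\chi_Q''|\le Cr^{-2}$. Define
\[
 B:=\sum_QM_Q\1_{Q^*},\qquad D:=\sum_QM_Q\chi_Q,\qquad y:=u-Z+D .
\]
The field $B$ is constant on cells, and $B\ge\delta h$ wherever $B\ne0$. Also,
\begin{equation}\label{y}
 |Z|\le\delta h+D,\qquad0\le D\le B,\qquad u-h\le y\le u+h+2B .
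\end{equation}
The joint law of these fields is $r$-periodic in $x$. We write $\bE X:=r^{-1}\E\int_0^rX(x)\,\d x$.

\begin{lemma}\label{lem:flux}
With $C$ independent of $j$, $T$ and $\delta$,
\begin{gather}
 \int_0^\infty\bE B_t\,\d t\le C\delta^9h\,e_j(T),\label{B}\\
 m(0)-m(T)+\frac12\int_0^T\bE|\partial_x\Gamma(y_t)|^2\,\d t\le\E(u_0-h)^++C\delta hr^{-2}e_j(T).\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
We have $M_Q\le(\delta h)^{-15}\sup_Q|Z|^{16}$. Sum Lemma \ref{lem:Z} over a column of cells and use \eqref{sigbd} to obtain
\[
 \int_0^\infty\bE B_t\,\d t\le C(\delta h)^{-15}r^8\int_0^T\E|G_t|^{16}\,\d t\le C(\delta h)^{-15}r^8\,h^{16}r_j^{-8}\,e_j(T).
\]
This is \eqref{B}.

By \eqref{y}, Lemma \ref{lem:Kato} applies to $y$ on $[0,T]$ with
\[
 G_1:=\sigma(u)\1_{\{u>5h\}},\qquad G_2:=0,\qquad F:=r^{-2}Z+\partial_tD-\tfrac12D'' .
\]
Where $B=0$ we have $|F|\le\delta hr^{-2}$, and $\Psi'(y)\ne0$ forces $u>h$. Where $B\ne0$ we have $|F|\le Cr^{-2}B$. Hence
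\[
 \Psi'(y)|F|\le r^{-2}\left(\delta h\1_{\{u>h\}}+CB\right).
\]
Moreover $\Psi(y_0)\le(u_0-h)^++B_0$, and $B_0\le r^{-2}\int_0^\infty B_t\,\d t$.

Choose $\psi\ge0$ with $\sum_{k\in\mathbb Z}\psi(\cdot+kr)\equiv1$, and take expectations in Lemma \ref{lem:Kato}. By periodicity, the term with $\psi''$ has mean zero. The stochastic integral differs from $N_T(\psi)$ by an integral with a bounded integrand, so by \eqref{mean} its mean is $r[m(T)-m(0)]$. Divide by $r$ and use \eqref{B} to obtain \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
\emph{Part 1.} We have $r_j\le r_{j-1}\le Cr_j$. So $\phi_{Lr_{j-1}}$ is bounded by a constant times a sum of boundedly many translates of $\phi_{Lr_j}$. Since $\Phi_{j-1}\le\Phi_j$ and $\Phi_j$ is subadditive, it follows that $\mathcal A_{j-1}\le C\mathcal A_j$.

Suppose that $\mathcal A_j(s)\le2h_j$ for some $j\ge2$. Then $\mathcal A_{j-1}(s)\le Ch_{j-1}$. By \eqref{decay} and monotonicity, $\mathcal A_{j-1}(s+Cr_{j-1}^2)\le2h_{j-1}$. Start from $\mathcal A_n(0)\le h_n$ and iterate, to find that $\mathcal A_k(t)\le2h_k$ for the stated times $t$. Finally, with $r=Lr_k$, we have
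\[
 \rho\le C(A,k)\sum_{i\in\mathbb Z}\e^{-|i|r}\phi_r(\cdot-ir),\qquad v^{1/2}\le1+\Phi_k(v).
\]
The subadditivity of the square root finishes the proof.

\emph{Part 2} is \eqref{flux} with $\delta=1$.

\emph{Part 3.} Put $\mu_j:=\int_0^1\P\{u_t>h_j\}\,\d t$ and $\beta_j:=h_j/r_j^2$. We use the fields of Lemma \ref{lem:flux}, with $T=1$ and a small $\delta$, together with the average $v$ of Lemma \ref{lem:avg}. Let $\eta:=c\delta^3/L$. If $c$ is small enough, then $v_t(x)\le2\eta h$ forces $u_t<h$ somewhere in $J:=[x-r,x+r]$.

Consider a point at which $u_t(x)>5h$. One of three things happens.
\begin{itemize}
\item $v_t(x)>2\eta h$.
\item $B_t\ne0$ somewhere in $J$. Then $\int_{x-2r}^{x+2r}B_t\ge\delta hr$.
\item Neither holds. By \eqref{y}, $y_t(x)>3h$, while $y_t<2h$ somewhere in $J$. Then $\int_J|\partial_x\Gamma(y_t)|^2\ge ch/r$, for almost every such $t$.
\end{itemize}
Average over $x$, and apply \eqref{avgtail}, \eqref{B} and \eqref{flux}. For all $j$ with $\eta h_j\ge2$, we obtain
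\begin{align*}
 \mu_{j+3}&\le\frac{C(A,\delta)m(0)}{\beta_j}+\frac C{\delta h}\int_0^1\bE B_t\,\d t+\frac{Cr^2}h\int_0^1\bE|\partial_x\Gamma(y_t)|^2\,\d t\\
 &\le\frac{C(A,\delta)m(0)}{\beta_j}+C\delta\,e_j(1).
\end{align*}
Next,
\[
 e_j(1)\le h_j^{-16}m(0)+C\sum_{k=0}^j2^{-16(j-k)}\mu_k ,
\]
and \eqref{potter} gives $\beta_j\le C2^{5(j-k)}\beta_k$ for $k\le j$. Therefore
\[
 \beta_{j+3}\mu_{j+3}\le C(A,\delta)m(0)+C\delta\max_{k\le j}\beta_k\mu_k .
\]
Fix $\delta$ so that $C\delta\le1/2$. The finitely many remaining indices satisfy $\beta_k\mu_k\le r_k^{-2}m(0)$, by Markov's inequality. Induction now gives $\sup_j\beta_j\mu_j\le Cm(0)$.
\end{proof}

\section{Proof of Theorem \ref{th:test}}

\subsection{Part 1 of the Proof}
Assume that $\bm K=\infty$, and let $u=u^a$. Since $\sum_jh_j[1\wedge(z/h_j)^{16}]\le Cz$, we have $\sum_jh_je_j(T)\le CaT$. Because $\sum_jr_j^2=\infty$, it follows that $\liminf_jh_jr_j^{-2}e_j(T)=0$. Part 2 of Theorem \ref{th:tails} then gives $m(T)=m(0)=a$.

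It remains to bound $u^a$ from below, and by stationarity we may take $x=0$. Put $r(z):=g(z)^{-2}$ and $b(x):=(1-|x|)^+$. Choose $\kappa\in(0,1)$ so that
\[
 p_t*b\ge2\kappa\ \text{ on }[-\tfrac12,\tfrac12]\text{ for all }t\le1,\qquad p_1*b\ge2\kappa\ \text{ on }[-8,8].
\]

We first describe one \emph{stage}. Suppose that $u\ge h\,b(\cdot/\ell)$ at some stopping time, where $h\ge1$ and $\ell\le\delta r(h)$. From that time on, let $\hat u$ be the mild solution with initial function $h\,b(\cdot/\ell)$ and coefficient $\sigma(\cdot\wedge2h)$. Let $I$ be its stochastic convolution. The total mass of $\hat u$ has mean $h\ell$. So \eqref{sigbd} and Lemma \ref{lem:Z}, with $r=\ell$, give
\[
 \E\sup_{t\le\ell^2,\,x\in\R}|I_t(x)|^{16}\le C\ell^5\,g(h)^{16}h^{16}\ell^3\le C\delta^8h^{16}.
\]
(The damping in \eqref{Z} changes only a constant over this time interval.)

Call the stage a \emph{success} if $\sup_x|I_t(x)|<\kappa h$ for all $t\le\ell^2$. In that case it ends at time $\ell^2$. Otherwise it ends when this bound first fails. Fix $\delta\le1$ so that success has conditional probability at least $9/10$.

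During the stage $\hat u\le2h$, so $\hat u$ solves \eqref{SHE}, and $u\ge\hat u$ by \eqref{contr}. Thus $u\ge\kappa h$ on $[-\ell/2,\ell/2]$ throughout the stage. After a success, $u\ge\kappa h$ on $[-8\ell,8\ell]$. We may therefore begin another stage with height $\kappa h$, and with width $\min(8\ell,\delta r(\kappa h))$ after a success and $\ell/2$ after a failure.

Since $\bm K=\infty$, the function $g$ has index zero. Choose $H\ge1/\kappa$ so large that $r(\kappa z)\le2r(z)$ for $z\ge H$. Start with height $a$ and width $\delta r(a)$, and run stages as long as the height $a_n:=\kappa^na$ is at least $H$. Let $\ell_n$ be the widths, and put $\zeta_n:=\delta r(a_n)/\ell_n$. Then $\zeta_{n+1}\le\max(1,\zeta_n/4)$ after a success, and $\zeta_{n+1}\le4\zeta_n$ after a failure. Hence $\E\zeta_{n+1}\le1+0.65\,\E\zeta_n$, and so $\E\zeta_n\le3$ for all $n$.

Let $\Sigma:=\sum_{a_n\ge H}r(a_n)^2$. This tends to infinity with $a$, because $\bm K=\infty$. For each $k$, Markov's inequality shows that, with probability at least $1-6/k$, the stages with $\zeta_n\le k$ contribute at least half of $\Sigma$. On that event $\sum\ell_n^2\ge\delta^2\Sigma/(2k^2)$. The total duration of the successful stages is at least $\frac9{10}\sum\ell_n^2$ plus a martingale whose variance is at most $\Sigma$. So the total duration tends to infinity in probability.

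Throughout the stages $u_t(0)\ge\kappa H$. Since $H$ is arbitrary, $\inf_{t\le T}u^a_t(0)\to\infty$ in probability. By monotonicity in $a$, the convergence holds a.s.\hfill$\square$

\subsection{Part 2 of the Proof}
Assume that $\bm K<\infty$. For $t\le1$ and every $k$, Part 3 of Theorem \ref{th:tails} gives
\[
 t\,m(t)\le\int_0^tm(s)\,\d s\le th_k+Ca\sum_{j\ge k}r_j^2 .
\]
Let $a\to\infty$ and then $k\to\infty$. This shows that $m(t)=o(a)$ for $t\le1$, and the same follows for $t>1$ by monotonicity.

Given $s>0$, choose $k$ so that $C\sum_{j\ge k}r_j^2\le s$. By Part 1 of Theorem \ref{th:tails}, the variables $\la u^a_s,\rho\ra$ are tight. By \eqref{contr} with $\tilde u=0$, condition \eqref{tight} holds from time $s$ on. Since $s$ is arbitrary, $\{u^a\}$ is tight in $C((0,\infty)\times\R)$. The family is also monotone, so it converges a.s., locally uniformly, and the limit $U$ is a solution on $(0,\infty)\times\R$. Finally, $U\ge u^a$ for every $a$, and each $u^a$ is continuous at $t=0$. Hence $U$ starts from $+\infty$.\hfill$\square$

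\section{Proof of Theorem \ref{th:power}}

Throughout this section $\sigma(z)=z^\gamma$. Put $\epsilon:=(\gamma-1)/4$. Let $\psi:=\chi^n$, where $\chi\in C_c^\infty(\R)$, $0\le\chi\le1$, and $n\ge2/\epsilon$ is an integer. Then
\begin{equation}\label{psi}
 |\psi''|\le C\psi^{1-\epsilon}\le C\psi^{1/\gamma}.
\end{equation}
The following is our form of the Keller--Osserman estimate.

\begin{lemma}\label{lem:KO}
Let $u,\tilde u$ be any two solutions, and put
\[
 Y_t:=\la(u_t-\tilde u_t)^+,\psi\ra,\qquad X_t:=(1+Y_t)^{2-\gamma}.
\]
Then $X_t+\int_0^t[c(1+Y_s)^\gamma-C]\,\d s$ is a local supermartingale. In particular, $\E(X_t\mid\F_s)$ is bounded by a finite nonrandom function of $t-s>0$. The constants do not change when $\psi$ is translated.
\end{lemma}

\begin{proof}
Let $w:=u-\tilde u$. By \eqref{kato}, $Y$ is a continuous semimartingale with drift at most $\frac12\la w^+,\psi''\ra$. On $\{w>0\}$ we have $u^\gamma-\tilde u^\gamma\ge w^\gamma$. So the quadratic variation of $Y$ has density $q\ge\la(w^+)^{2\gamma},\psi^2\ra$. By \eqref{psi} and H\"older's inequality,
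\[
 Y+|\la w^+,\psi''\ra|\le Cq^{1/(2\gamma)}.
\]
It\^o's formula bounds the drift of $X$ by
\[
 (1+Y)^{-\gamma}\left[C(1+q^{1/\gamma})-cq\right]\le(1+Y)^{-\gamma}(C-cq)\le C-c(1+Y)^\gamma .
\]
By Jensen's inequality, $f(t):=\E(X_t\mid\F_s)$ satisfies $f'\le C-cf^{\gamma/(2-\gamma)}$ in integrated form. The exponent exceeds one, so $f(t)$ has a bound that does not depend on $f(s)$.
\end{proof}

Take $\chi=1$ on $[0,1]$, and let $X^{(k)}$ correspond to $\psi(\cdot-k)$. The process $X^{(k)}_t-Ct$ is a local supermartingale that is bounded below on bounded intervals. If $\sup_k\E X_s^{(k)}<\infty$, then the maximal inequality and the Borel--Cantelli lemma show that $\sup_{s\le t\le T}X_t^{(k)}\le k^2$ for all large $|k|$. This has two consequences.
\begin{enumerate}
\item[(i)] If $u_0\le\tilde u_0$, then $(u-\tilde u)^+$ is tempered.
\item[(ii)] If $u$ is a solution on $(0,\infty)\times\R$ and $s>0$, then $\sup_{s\le t\le T}\la u_t,\rho\ra<\infty$ a.s.
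\end{enumerate}
For (ii), apply the lemma from time $s/2$ on, with $\tilde u=0$.

\subsection{Part 1 of the Proof}
By (i) and \eqref{contr}, any two solutions with ordered initial functions stay ordered. This proves uniqueness.

Let $u^n$ be the tempered solution started from $u_0\wedge n$. Lemma \ref{lem:KO} and the maximal inequality show that $\sup_{t\le T}\la u_t^n,\psi\ra$ is tight for every $\psi$ as above. Hence \eqref{tight} holds. By Theorem \ref{th:wp}, the increasing sequence $u^n$ converges locally uniformly on $[0,\infty)\times\R$ to a solution.\hfill$\square$

\subsection{Part 2 of the Proof}
Stationarity is inherited from the $u^a$. The field $T^\alpha u^a_{Tt}(\sqrt T\,x)$ is the solution with initial value $T^\alpha a$ for the white noise
\begin{equation}\label{xiT}
 \xi^T(t,x):=T^{3/4}\xi(Tt,\sqrt T\,x).
\end{equation}
Letting $a\to\infty$ shows that $T^\alpha U_{Tt}(\sqrt T\,x)$ is the field $U$ built from $\xi^T$.

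Let $u$ be any solution on $(0,\infty)\times\R$. For $s>0$, let $u^{a,s}$ be the solution that equals $a$ at time $s$, and let $U^s:=\lim_{a\to\infty}u^{a,s}$. By (ii) and \eqref{contr}, for $t>s$,
\[
 \E\left(\la(u_t-u_t^{a,s})^+,\rho\ra\mid\F_s\right)\le\e^{t/2}\la(u_s-a)^+,\rho\ra\to0\qquad\text{as }a\to\infty .
\]
Hence $u_t\le U^s_t$. In particular $U_t\le U_t^s$. But $U_t^s(x)$ has the law of $U_{t-s}(x)$, which converges to the law of $U_t(x)$ as $s\downarrow0$. Therefore $U_t^s(x)\to U_t(x)$ in probability, and so $u\le U$.

Suppose in addition that $u$ starts from $+\infty$. Since $\E u^a\le a$, we have $\la(u^a_s-u_s)^+,\rho\ra\to0$ in probability as $s\downarrow0$. By \eqref{contr}, $u\ge u^a$ for every $a$. Thus $u=U$.\hfill$\square$

\subsection{Part 3 of the Proof}
By scaling, $\P\{U_t(0)>0\}$ does not depend on $t$, and it tends to one as $t\downarrow0$. So $U_1(0)>0$ a.s. Lemma \ref{lem:KO} gives $\E\int_1^2\la U_t,\psi\ra\,\d t<\infty$. By scaling, $\E U_t(x)=c_\gamma t^{-\alpha}$ with $0<c_\gamma<\infty$.

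Thus $U_{1+t}$ is a homogeneous solution. Here $h_j/r_j^2=h_j^\nu$, where $\nu:=4\gamma-3\le3$. Part 3 of Theorem \ref{th:tails} and scaling give
\[
 \P\{U_1>2^\alpha h_j\}\le\int_1^2\P\{U_t>h_j\}\,\d t\le Ch_j^{-\nu}.
\]
This is the upper bound.

For the lower bound, apply Part 2 of Theorem \ref{th:tails} with $T=1$. Its left side equals $c_\gamma(1-2^{-\alpha})>0$, and $\E(U_1-h_j)^+\to0$. Since $U_t(0)$ is stochastically smaller than $U_1(0)$ for $t\ge1$, we find that for large $j$ and every $\eta\in(0,1)$,
\[
 ch_j^{-\nu}\le\E\left[1\wedge(U_1/h_j)^{16}\right]\le\P\{U_1>\eta h_j\}+C\eta^{16-\nu}h_j^{-\nu}.
\]
The last step uses the upper bound. A small fixed $\eta$ finishes the proof.\hfill$\square$

\section{Proof of Theorem \ref{th:univ}}

Put $\lambda:=T^\alpha\ge1$. The field $\lambda u_{Tt}(\sqrt T\,x)$ solves \eqref{SHE} with the noise \eqref{xiT}, and with coefficient and initial function
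\[
 \sigma_\lambda(z):=\lambda^\gamma\sigma(z/\lambda),\qquad u_0^{(\lambda)}(x):=\lambda u_0(\sqrt T\,x).
\]
Let $u^{(\lambda)}$ be the tempered solution with these data and with the noise $\xi$. By \S5.2, the pair of rescaled fields in Theorem \ref{th:univ} has the law of $(u^{(\lambda)},U)$.

Our hypotheses imply that $\sigma_\lambda(z)\to z^\gamma$ locally uniformly, and that
\[
 c\,z(z\wedge\lambda)^{\gamma-1}\le\sigma_\lambda(z)\le C\,z(z\wedge\lambda)^{\gamma-1}\qquad[z\ge0].
\]
So (a), (b) and \eqref{potter} hold with $g(z)=(z\wedge\lambda)^{\gamma-1}$ and with $A$ independent of $\lambda$.

\subsection{Part 1 of the Proof}
The field $u^{(\lambda)}$ lies below the solution with constant initial value $\lambda\|u_0\|_\infty$. Let $n$ be the least index with $h_n\ge\lambda(1+\|u_0\|_\infty)$. Then
\[
 \sum_{j=k}^nr_j^2\le C2^{-4(\gamma-1)k}+C(u_0)\,\lambda^{-4(\gamma-1)}.
\]
By Part 1 of Theorem \ref{th:tails}, for every $s>0$ the variables $\la u_s^{(\lambda)},\rho\ra$ are tight as $\lambda\to\infty$. As in \S4.2, it follows that $\{u^{(\lambda)}\}$ is tight in $C((0,\infty)\times\R)$. Let $(u^*,\xi)$ be a subsequential limit in law of $(u^{(\lambda)},\xi)$. Then $u^*$ is a solution on $(0,\infty)\times\R$ for the coefficient $z^\gamma$. By Theorem \ref{th:power}, $u^*\le U$.

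Let $f\ge0$ be continuous, with compact support in $\R\setminus\{0\}$. Since $\bm\Lambda=\infty$ and $\lambda=(\sqrt T)^{2\alpha}$, we have $u_0^{(\lambda)}\ge f$ for large $\lambda$. So $u^{(\lambda)}$ dominates the solution with coefficient $\sigma_\lambda$ and initial function $f$. By Part 3 of Theorem \ref{th:wp}, the latter converges in probability to the solution $u^f$ with coefficient $z^\gamma$. Hence $u^*\ge u^f$.

Let $f$ increase to $a$ on $\R\setminus\{0\}$. By \eqref{contr},
\[
 \E\la(u_t^a-u_t^f)^+,\rho\ra\le\e^{t/2}\la a-f,\rho\ra\to0 .
\]
Therefore $u^*\ge u^a$ for every $a$, and so $u^*=U$. Since $U$ is a measurable function of $\xi$, every limit of $(u^{(\lambda)},U)$ is concentrated on the diagonal. This is the assertion.\hfill$\square$

\subsection{Part 2 of the Proof}
If $\bm\Lambda<\infty$, then $u_0^{(\lambda)}\le C$ on $[1,3]$. Take $\psi\not\equiv0$ as in \eqref{psi}, supported in $(1,3)$. Write $u$ for $u^{(\lambda)}$, and put
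\[
 Y:=\la u,\psi\ra,\qquad q:=\la\sigma_\lambda(u)^2,\psi^2\ra,\qquad V:=q^{1/(2\gamma)}+\lambda^{-2\epsilon}q^{1/2}.
\]
Split the line into the sets $\{u\le\lambda\}$, $\{u>\lambda,\,\psi\ge\lambda^{-2}\}$ and $\{u>\lambda,\,\psi<\lambda^{-2}\}$. On the second set $\psi^{1-\epsilon}\le\lambda^{2\epsilon}\psi$, and on the third $\psi^{1-\epsilon}\le\lambda^{-1}$. Since $\gamma-1=4\epsilon$, H\"older's inequality gives
\[
 Y\le CV,\qquad|\la u,\psi''\ra|\le CV+C\mathcal E,\qquad\mathcal E:=\lambda^{-1}\int_1^3u\,\d x .
\]
Note that $\E\mathcal E\le2\|u_0\|_\infty$. For large $\lambda$, the drift of $(1+Y)^{2-\gamma}$ is at most
\[
 (1+Y)^{-\gamma}\left[C(1+V^2)-cq\right]+C\mathcal E\le C+C\mathcal E .
\]
Hence $\E(1+Y_t)^{2-\gamma}\le C$, uniformly in $t\le1$ and in large $\lambda$.

If $u^{(\lambda)}$ converged in law to $U$, then Fatou's lemma would give $\E(1+\la U_t,\psi\ra)^{2-\gamma}\le C$ for all $t\in(0,1]$. This is impossible, because $U$ starts from $+\infty$.\hfill$\square$

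\end{document}
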